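\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\Pa}{\mathcal P_{\vect a}}
\newcommand{\TV}{\mathrm{TV}}

\title{Short Convergence Proofs for Hard-Core Exchange Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nonlinear exchange dynamics drive a distribution on the independent sets of a
graph towards the hard-core measure with the same density, or with the same
vertex marginals. Abbaszadeh Minab, Caputo, Chen, Morellini and Sinclair proved
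convergence in almost linear time at low density, using a purpose-built coupling.
For the mean-field dynamics they also proved exponential decay of relative
entropy up to the critical density, using Kac's program.

We derive both theorems from a one-line formula for the updated spin. The first
follows from the triangle inequality, with a slightly better threshold and no
outside input. The second follows from convexity and the known entropy
tensorization for ordinary Glauber dynamics, with no particle system. The entropy
argument also covers discrete time and the single-site dynamics, and it gives
exponential convergence at all densities below $1/(\Delta+1)$, as those authors
conjectured.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{hard-core model} is a basic test case for sampling under hard
constraints. Let $G=(V,E)$ be a graph with $n$ vertices and maximum degree
$\Delta$, and let $\Omega_G\subseteq\{0,1\}^V$ be the set of its independent
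sets. A vector of \emph{fugacities} $\vect\lambda\in[0,\infty)^V$ defines the
Gibbs measure
\[
\mu_{G,\vect\lambda}(\sigma)=\frac1{Z_G(\vect\lambda)}\prod_{v:\,\sigma_v=1}\lambda_v,
\qquad \sigma\in\Omega_G .
\]
The usual sampler is Glauber dynamics, which repeatedly redraws the spin at a
random vertex from its conditional law. Running it requires the fugacities.

Often one is given moments instead. A distribution $p$ on $\Omega_G$ has
\emph{marginals} $m_v(p)=\E_p[\sigma_v]$ and \emph{density}
$\alpha(p)=\frac1n\sum_v m_v(p)$. For $\alpha<\frac1{\Delta+1}$ there is a unique
Gibbs measure $\mu_G^\alpha$ with constant fugacity and density $\alpha$.
Likewise, if every $m_v<\frac1{\Delta+1}$, there is a unique Gibbs measure
$\mu_G^{\vect m}$ with marginal vector $\vect m$. (These facts are standard, and
Remark~\ref{rem:exist} contains a proof.)

\subsection{The exchange dynamics}

Building on \cite{RSW92,CS24,CM25}, Abbaszadeh Minab, Caputo, Chen, Morellini and
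Sinclair \cite{ACCMS26} introduced two evolutions that reach these measures
without knowing the fugacities. Given $p$, draw $\sigma,\sigma'\sim p$
independently, pick a uniform vertex $v$, and pick $u\sim\cK(v,\cdot)$, where
\[
\cK(v,u)=\tfrac1n\quad\text{(\emph{mean-field})}
\qquad\text{or}\qquad
\cK(v,u)=\mathbf 1\{u=v\}\quad\text{(\emph{single-site})}.
\]
Swap the bits $\sigma_v$ and $\sigma'_u$ if both configurations remain
independent sets, and do nothing otherwise. Let $T(p)$ be the law of the first
configuration after this attempt. The discrete-time dynamics is
$(T^t(p))_{t\in\mathbb N}$. The continuous-time dynamics is the curve of
distributions $(p_t)_{t\ge0}$ solving
\begin{equation}\label{eq:ode}
\frac{dp_t}{dt}=T(p_t)-p_t,\qquad p_0=p .
\end{equation}

We treat the two kernels together by setting
\[
\vect a=\vect a(p):=\cK\vect m(p),\qquad a_*:=\max_v a_v .
\]
In the mean-field case $a_v=\alpha(p)$ for all $v$, and we put
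$\mu=\mu_G^{\alpha(p)}$. In the single-site case $a_v=m_v(p)$, and we put
$\mu=\mu_G^{\vect m(p)}$. We assume $a_*<\frac1{\Delta+1}$ throughout, so that
$\mu$ is defined.

\subsection{Convergence to equilibrium}

Our main purpose is to give a simpler proof of the rapid convergence theorem of
\cite{ACCMS26}.

\begin{theorem}\label{thm:tv}
Let $\delta\in(0,1)$, and suppose that $3\Delta a_*\le1-\delta$. Then, for both
the mean-field and the single-site dynamics,
\[
\|T^t(p)-\mu\|_{\TV}\le n\,e^{-\delta t/n}\qquad\text{for all }t\in\mathbb N .
\]
Hence the distance is at most $\varepsilon$ once
$t\ge\delta^{-1}n\log(n/\varepsilon)$.
\end{theorem}

This contains \cite[Theorem~1.2]{ACCMS26}, which has the same conclusion under
the stronger hypothesis $a_*\le\frac{1-\delta}{3(\Delta+1)}$. The proof given
there couples four configurations. The two partner configurations are drawn by
one of three rules, a separate lemma shows that this is a valid coupling, and a
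pointwise inequality is checked in four cases before its four terms are estimated.

We keep two ideas from that proof: to contract the Wasserstein distance, and to
use the fact that a vacant site feels its partner only through $\vect a$
\cite[Lemma~4.2]{ACCMS26}. The new step is to average out the partner at occupied
sites as well. What remains is a single-spin update with an explicit bias
(Lemma~\ref{lem:update}), that is, a Markov chain whose kernel depends on its
current law, in the manner of McKean \cite{McK66}. There are then no partners to
couple. As in Dobrushin's classical argument \cite{Dob70}, it is enough to
subtract two biases.

The same formula gives the other quantitative convergence theorem of
\cite{ACCMS26}. Write $H(p\mid q)=\E_p[\log(p/q)]$ for relative entropy. For
$\Delta\ge3$, the tree uniqueness threshold and the critical density of Davies
and Perkins \cite{DP23} are
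\[
\lambda_c=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta},
\qquad
\alpha_c=\frac{\lambda_c}{1+(\Delta+1)\lambda_c}.
\]

\begin{theorem}\label{thm:ent}
Consider either dynamics, and suppose that $0<a_v<\frac1{\Delta+1}$ for all $v$.
\begin{enumerate}
\item There is $r>0$, depending only on $G$ and $\vect a$, such that at all times $t$,
\[
H(T^t(p)\mid\mu)\le e^{-rt/n}H(p\mid\mu)
\qquad\text{and}\qquad
H(p_t\mid\mu)\le e^{-rt/n}H(p\mid\mu).
\]
\item If $\Delta\ge3$, $\delta\in(0,1)$, and $\delta\le a_v\le(1-\delta)\alpha_c$
for all $v$, then $r$ can be chosen to depend only on $\delta$ and $\Delta$.
\end{enumerate}
\end{theorem}

The continuous-time mean-field case of part (2) is \cite[Theorem~1.3]{ACCMS26}.
By Pinsker's inequality, part (1) implies the qualitative convergence result
\cite[Proposition~1.1]{ACCMS26}. It also proves the exponential ergodicity
conjectured in the first open question of that paper.

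The original proof of entropy decay passes to a system of $N$ particles, applies
the log-Sobolev inequality for independent sets of fixed size \cite{JMPV23}, and
lets $N\to\infty$ using entropic chaos and Fisher chaos as in \cite{CM25}. We use
none of these tools. We observe that $T$ acts on $p$ as a lazy Glauber step for a
Gibbs measure $\nu$ that depends on $p$. By the conservation law, the entropy
lost in this step is the same whether it is measured from $\nu$ or from $\mu$.
Part (1) is then elementary. For part (2) we quote one result about the
\emph{linear} Glauber dynamics, Theorem~\ref{thm:at} below. That result rests on
spectral independence of the hard-core model, which is also the starting point of
\cite{JMPV23}.

Comparison with an instantaneous equilibrium is a known device in kinetic theory.
The closest precedents we know are the entropy estimates for the
Becker--D\"oring equations \cite{JN03,CEL17} and for a constrained Fokker--Planck
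equation \cite{ENS17}. The passage from $\nu$ to $\mu$ is Csisz\'ar's Pythagorean
identity \cite{Csi75}.

\section{Preliminaries and basic properties}

\subsection{The update rule}

Call $v$ \emph{blocked} in $\sigma$ if it has an occupied neighbor, and let
$B_v(\sigma)$ be the indicator of this event. Define
\[
b_v(p):=\sum_u\cK(v,u)\,\E_p[B_u].
\]
A union bound over neighbors gives $b_v(p)\le\sum_{w\sim v}m_w(p)$ in the
single-site case, and $b_v(p)\le\frac1n\sum_w\deg(w)\,m_w(p)$ in the mean-field
case. In both cases,
\begin{equation}\label{eq:b}
b_v(p)\le\Delta a_* .
\end{equation}

\begin{lemma}\label{lem:update}
A sample from $T(p)$ is obtained by drawing $\sigma\sim p$ and a uniform vertex
$v$, and replacing $\sigma_v$ by a Bernoulli variable with mean
\begin{equation}\label{eq:theta}
\theta_v(p,\sigma):=a_v\,\bigl(1-B_v(\sigma)\bigr)+b_v(p)\,\sigma_v .
\end{equation}
\end{lemma}

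\begin{proof}
After the attempted swap, the spin of the first configuration at $v$ equals
\[
\sigma'_u\,\bigl(1-B_v(\sigma)\bigr)+B_u(\sigma')\,\sigma_v .
\]
Indeed, a vacant $v$ becomes occupied exactly when it is unblocked and
$\sigma'_u=1$. An occupied $v$ is unblocked, and it stays occupied exactly when
$u$ is occupied or blocked in $\sigma'$, and these two events are disjoint. Now
average over $\sigma'$ and $u$.
\end{proof}

\subsection{Conservation and stationarity}

Let $\Pa$ be the set of distributions $q$ on $\Omega_G$ with
$\vect a(q)=\vect a$. It contains $p$ and $\mu$. The next two facts appear in
\cite[Section~2]{ACCMS26}, and we include their proofs.

\begin{lemma}\label{lem:basic}
The map $T$ sends $\Pa$ to itself, and $T(\mu)=\mu$.
\end{lemma}

\begin{proof}
For $p\in\Pa$, Lemma~\ref{lem:update} gives
\[
n\bigl[m_v(T(p))-m_v(p)\bigr]=a_v\,(1-\E_p[B_v])-(1-b_v(p))\,m_v(p).
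\]
Apply $\cK$, recalling that $a_v$ and $b_v(p)$ do not depend on $v$ in the
mean-field case. The result is $a_v(1-b_v(p))-(1-b_v(p))a_v=0$.

For fixed $v,u$ with $\cK(v,u)>0$, the attempted swap is an involution of
$\Omega_G\times\Omega_G$. It preserves the weight $\mu(\sigma)\mu(\sigma')$,
because $u$ and $v$ have the same fugacity. So it preserves $\mu\otimes\mu$, and
$T(\mu)=\mu$.
\end{proof}

\section{Quantitative convergence}

\subsection{Wasserstein contraction}

Let $W_1(p,q)$ be the minimum of $\sum_v\E|X_v-Y_v|$ over all couplings $(X,Y)$
of $p$ and $q$. Theorem~\ref{thm:tv} reduces to the following one-step bound.

\begin{lemma}\label{lem:wass}
For all $p,q\in\Pa$,
\[
W_1(T(p),T(q))\le\Bigl(1-\frac{1-3\Delta a_*}{n}\Bigr)W_1(p,q).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
By Lemma~\ref{lem:basic}, we can iterate Lemma~\ref{lem:wass} with $q=\mu$. Since
$W_1$ dominates total variation distance and is at most $n$, we get
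$\|T^t(p)-\mu\|_{\TV}\le n(1-\delta/n)^t\le ne^{-\delta t/n}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wass}]
Let $(X,Y)$ be a coupling that attains $W:=W_1(p,q)$. Update $X$ and $Y$ as in
Lemma~\ref{lem:update}, at the same vertex $v$, and generate both Bernoulli
variables from one uniform variable on $[0,1]$. The new spins differ with
probability $|\theta_v(p,X)-\theta_v(q,Y)|$, so
\begin{equation}\label{eq:step}
W_1(T(p),T(q))\le\Bigl(1-\frac1n\Bigr)W
+\frac1n\sum_v\E\bigl|\theta_v(p,X)-\theta_v(q,Y)\bigr| .
\end{equation}
By \eqref{eq:theta},
\[
\theta_v(p,X)-\theta_v(q,Y)
=a_v\bigl(B_v(Y)-B_v(X)\bigr)+\bigl(b_v(p)-b_v(q)\bigr)Y_v+b_v(p)\,(X_v-Y_v).
\]
Put $d_v:=\E|B_v(X)-B_v(Y)|$, so that $|b_v(p)-b_v(q)|\le(\cK\vect d)_v$. We have
$\sum_v d_v\le\Delta W$, because $B_v(X)\ne B_v(Y)$ requires a disagreement at a
neighbor of $v$. The triangle inequality, the bound \eqref{eq:b} and the symmetry
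of $\cK$ now give
\begin{align*}
\sum_v\E\bigl|\theta_v(p,X)-\theta_v(q,Y)\bigr|
&\le\langle\vect a,\vect d\rangle+\langle\vect m(q),\cK\vect d\rangle+\Delta a_*W\\
&=2\langle\vect a,\vect d\rangle+\Delta a_*W\ \le\ 3\Delta a_*W .
\end{align*}
Substituting this in \eqref{eq:step} proves the lemma.
\end{proof}

The proof of Theorem~\ref{thm:tv} is now complete. The rest of the section
concerns Theorem~\ref{thm:ent}.

\subsection{Entropy contraction}

Assume from now on that every $a_v>0$. For $p\in\Pa$, let $\nu_p$ be the Gibbs
measure with fugacities
\[
\lambda_v(p):=\frac{a_v}{1-a_v-b_v(p)} .
\]
These do not depend on $v$ in the mean-field case. By \eqref{eq:b},
\begin{equation}\label{eq:range}
a_v\le\lambda_v(p)\le\frac{a_*}{1-(\Delta+1)a_*}\qquad\text{for all }p\in\Pa .
\end{equation}

Given a positive distribution $\nu$ on $\Omega_G$, let $P_v$ be the Markov kernel
that redraws the spin at $v$ from its conditional law under $\nu$. The chain rule
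for relative entropy reads
\begin{equation}\label{eq:chain}
H(q\mid\nu)-H(qP_v\mid\nu)=H(q\mid qP_v).
\end{equation}
One says that $\nu$ satisfies \emph{approximate tensorization} with constant
$C\ge1$, abbreviated $\mathrm{AT}(C)$, if
\[
H(q\mid\nu)\le C\sum_vH(q\mid qP_v)
\qquad\text{for every distribution $q$ on $\Omega_G$}.
\]

\begin{lemma}\label{lem:ent}
If $p\in\Pa$ and $\nu_p$ satisfies $\mathrm{AT}(C)$, then
\[
H(T(p)\mid\mu)\le\Bigl(1-\frac rn\Bigr)H(p\mid\mu),
\qquad\text{where } r=\frac1{(\Delta+1)C}.
\]
\end{lemma}

\begin{proof}
Write $\nu=\nu_p$ and $b_v=b_v(p)$. The kernel $P_v$ leaves a blocked $v$ vacant,
and it occupies an unblocked $v$ with probability
$\frac{\lambda_v(p)}{1+\lambda_v(p)}=\frac{a_v}{1-b_v}$. Thus
Lemma~\ref{lem:update} says that
\[
T(p)=\frac1n\sum_v\bigl[\,b_v\,p+(1-b_v)\,pP_v\,\bigr].
\]
By \eqref{eq:b}, $1-b_v\ge\frac1{\Delta+1}$. Convexity of $H(\cdot\mid\nu)$,
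followed by \eqref{eq:chain} and $\mathrm{AT}(C)$, gives
\begin{equation}\label{eq:drop}
H(p\mid\nu)-H(T(p)\mid\nu)\ge\frac1n\sum_v(1-b_v)\,H(p\mid pP_v)\ge\frac rn\,H(p\mid\nu).
\end{equation}

The quantity $\E_q[\log\nu]=\sum_va_v\log\lambda_v(p)-\log Z_G(\vect\lambda(p))$
is the same for all $q\in\Pa$. So is $\E_q[\log\mu]$, for the same reason. Since
$\mu\in\Pa$, it follows that $\E_q[\log(\mu/\nu)]=H(\mu\mid\nu)$, that is,
\begin{equation}\label{eq:pyth}
H(q\mid\nu)=H(q\mid\mu)+H(\mu\mid\nu)\qquad\text{for all }q\in\Pa .
\end{equation}
Both $p$ and $T(p)$ lie in $\Pa$. Hence the left side of \eqref{eq:drop} equals
$H(p\mid\mu)-H(T(p)\mid\mu)$, and its right side is at least
$\frac rnH(p\mid\mu)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ent}}

We need one constant $C$ for the whole range \eqref{eq:range}. For part (1), a
crude bound is enough.

\begin{lemma}\label{lem:crude}
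Every positive distribution $\nu$ on $\Omega_G$ satisfies
$\mathrm{AT}(2n^2/\nu_{\min}^2)$, where $\nu_{\min}=\min_\sigma\nu(\sigma)$.
\end{lemma}

\begin{proof}
Let $f=q/\nu$. Among pairs of independent sets that differ at one vertex, choose
$\sigma,\tau$ to maximize $L=|f(\sigma)-f(\tau)|$, and let $v$ be that vertex.
Any two independent sets are joined, through their intersection, by at most $n$
single-vertex changes. So $\log x\le x-1$ gives
$H(q\mid\nu)\le\operatorname{Var}_\nu(f)\le n^2L^2$. The density $qP_v/\nu$ takes
the same value at $\sigma$ and $\tau$, so $\|q-qP_v\|_1\ge\nu_{\min}L$. By
Pinsker's inequality, $H(q\mid qP_v)\ge\frac12\nu_{\min}^2L^2$.
\end{proof}

For part (2) we use the tensorization theorem of Chen, Liu and Vigoda, in its
form for site-dependent fugacities.

\begin{theorem}[\cite{CLV21,BCCPSV22,CFYZ21}]\label{thm:at}
For $\Delta\ge3$ and $\delta\in(0,1)$ there is $C=C(\delta,\Delta)$ such that
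$\mu_{G,\vect\lambda}$ satisfies $\mathrm{AT}(C)$ whenever $G$ has maximum degree
at most $\Delta$ and $\delta\le\lambda_v\le(1-\delta)\lambda_c$ for all $v$.
\end{theorem}

The references fit together as follows. By \cite{CLV21}, in the general form of
\cite[Theorem~1.7]{BCCPSV22}, a spin system that is $\eta$-spectrally independent
and $\beta$-marginally bounded satisfies $\mathrm{AT}(C)$ with
$C=C(\beta,\eta,\Delta)$. In our range of fugacities one may take
$\beta=\delta(1+\lambda_c)^{-\Delta-1}$. Spectral independence with
$\eta=\eta(\delta,\Delta)$ is proved in \cite{ALO20} for constant fugacity, which
is all that the mean-field case needs, and in \cite[Lemma~8.4]{CFYZ21} in general.

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
By \eqref{eq:range}, $\min_\sigma\nu_q(\sigma)$ is bounded away from zero
uniformly in $q\in\Pa$. So Lemma~\ref{lem:crude} gives $C=C(G,\vect a)$ such that
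$\nu_q$ satisfies $\mathrm{AT}(C)$ for every $q\in\Pa$. Under the hypotheses of
part (2), \eqref{eq:range} yields
\[
\delta\le\lambda_v(q)\le\frac{(1-\delta)\alpha_c}{1-(\Delta+1)\alpha_c}=(1-\delta)\lambda_c ,
\]
and Theorem~\ref{thm:at} lets us take $C=C(\delta,\Delta)$. In either case
Lemma~\ref{lem:ent} holds on all of $\Pa$ with a single $r\in(0,1]$. Iterating it
proves the discrete-time bound.

In continuous time, $\frac d{dt}\vect a(p_t)=0$ by Lemma~\ref{lem:basic}, so
$p_t\in\Pa$. Integrating \eqref{eq:ode} expresses $p_t$ as the mixture
\[
p_t=e^{-t}p+\int_0^te^{s-t}\,T(p_s)\,ds .
\]
By convexity and Lemma~\ref{lem:ent}, the continuous function
$g(t)=e^tH(p_t\mid\mu)$ satisfies
\[
g(t)\le g(0)+\Bigl(1-\frac rn\Bigr)\int_0^tg(s)\,ds .
\]
Gr\"onwall's inequality gives $g(t)\le g(0)e^{(1-r/n)t}$, which is the
continuous-time bound.
\end{proof}

\begin{remark}\label{rem:exist}
The same argument shows that $\mu$ exists and is unique. Vertices with $a_v=0$
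receive fugacity zero and can be deleted. Let $p$ maximize Shannon entropy on the
compact set $\Pa$, and put $\nu=\nu_p$. Since $\E_q[\log\nu]$ is constant on
$\Pa$, the distribution $p$ minimizes $H(\cdot\mid\nu)$ there. Inequality
\eqref{eq:drop} was derived without reference to $\mu$, and it holds with some
$r>0$ by Lemma~\ref{lem:crude}. It therefore forces $p=\nu$. For uniqueness,
apply \eqref{eq:pyth} to two candidates $\mu,\nu\in\Pa$, with $q=\nu$.
\end{remark}

\section{Discussion and open questions}

Both proofs use the fact that, once $\vect a$ is fixed, the nonlinearity enters
only through the numbers $b_v(p)$, and that these are at most $\Delta a_*$ for
every $p$. Two matters lie outside this argument.
\begin{enumerate}
\item It is conjectured in \cite{ACCMS26} that the single-site dynamics converges
at a rate of order $1/n$ for marginals up to $\frac1{\Delta+1}$.
Theorem~\ref{thm:ent} reaches $\alpha_c$, for bounded degree and marginals
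bounded away from zero. Beyond $\alpha_c$ the bound \eqref{eq:range} allows
fugacities above $\lambda_c$, and the conjecture remains open.
\item We have not treated the particle-system samplers of
\cite[Theorems~1.4 and~1.5]{ACCMS26}, whose analysis is independent of the
convergence theorems. Lemma~\ref{lem:update} shows that a single trajectory
simulates the nonlinear dynamics once the numbers $b_v(T^t(p))$ are known. Can
they be estimated along the way quickly enough to compete with those samplers?
\end{enumerate}

\end{document}
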